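\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Hn}{\mathbb{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\pjl}{p_{\mathrm{JL}}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

\title[Stable solutions in the critical dimension]{Stable solutions of subelliptic Gelfand and Lane--Emden equations in the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Heisenberg groups $\Hn^n$ on which the Gelfand equation $-Lu=e^u$ has a stable solution: they are those with $n\ge5$. The new case is $\Hn^4$. Its homogeneous dimension is $10$, and yet, unlike $\R^{10}$, it carries no such solution. More generally, the Laplacian of $\R^{10}$ is the only homogeneous H\"ormander operator of homogeneous dimension at most $10$ that admits one. No symmetry or growth condition is imposed. The difficulty is that the usual integral estimates give nothing in the critical dimension. We show that they degenerate in a rigid way, which forces a Carnot--Carath\'eodory distance to be smooth. The same argument proves that the Joseph--Lundgren exponent is not the threshold for the Lane--Emden equation on any non-abelian Carnot group. We also deduce a universal interior bound for stable solutions.
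\end{abstract}

\maketitle

\section{Introduction and main results}

We are concerned with the stable solutions of the Gelfand equation
\begin{equation}\label{gelfand}
-Lu=e^u\quad\text{in }\R^N
\end{equation}
and of the Lane--Emden equation
\begin{equation}\label{lane}
-Lu=|u|^{p-1}u\quad\text{in }\R^N,\qquad 1<p<\infty,
\end{equation}
where $L=X_1^2+\dots+X_m^2$ is a sum of squares of vector fields. The hypotheses on the fields are listed below. The model is the sub-Laplacian of the Heisenberg group $\Hn^n=\R^{2n+1}$, for which
\[
X_i=\partial_{x_i}+2y_i\partial_t,\qquad X_{n+i}=\partial_{y_i}-2x_i\partial_t,\qquad 1\le i\le n.
\]

A \emph{solution} is a continuous function that satisfies the equation in the sense of distributions. We write $\nabla=(X_1,\dots,X_m)$, we denote the right-hand side of the equation by $f(u)$, and we set
\[
\E_u(\zeta,\zeta'):=\int \nabla\zeta\cdot\nabla\zeta'-f'(u)\zeta\zeta',\qquad \E_u(\zeta):=\E_u(\zeta,\zeta).
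\]
A solution is \emph{stable} in an open set $\Omega$ if $\E_u(\zeta)\ge0$ for all $\zeta\in C_c^\infty(\Omega)$. A solution of finite Morse index is stable outside a compact set.

Entire stable solutions arise as blow-up limits of minimal solutions of Dirichlet problems. Their existence therefore decides the regularity of extremal solutions; see \cite{CR,Dup}, and \cite{CFRS} for general nonlinearities. For the Laplacian the answer is known. Put
\[
\pjl(N):=1+\frac{4}{N-4-2\sqrt{N-1}}\quad\text{if }N\ge11,\qquad \pjl(N):=\infty\quad\text{if }N\le10.
\]

\begin{theorem}[\cite{DF,F1,F2,JL}]\label{euclid}
Let $L=\Delta$. Equation \eqref{gelfand} has a stable solution if and only if $N\ge10$. For $3\le N\le9$ it has no solution that is stable outside a compact set. Equation \eqref{lane} has a non-zero stable solution if and only if $p\ge \pjl(N)$.
\end{theorem}

Farina's nonexistence proofs use only the chain rule, integration by parts and cut-off functions. They carry over to degenerate operators, with $N$ replaced by the homogeneous dimension $Q$. See \cite{DN,Rah} for operators of Grushin type, and \cite{Gu1,Gu2} for graphs of polynomial growth. The method stops at the strict inequalities $Q<10$ and $p<\pjl(Q)$. It has to stop there, because it does not distinguish $L$ from the Laplacian of $\R^Q$.

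On $\Hn^n$, where $Q=2n+2$, this excludes stable solutions of \eqref{gelfand} for $n\le3$. For $n\ge5$ the Euclidean stable solution lifts from $\R^{2n}$. To our knowledge the case of $\Hn^4$ has remained undecided. For \eqref{lane} on $\Hn^n$, the threshold among cylindrically symmetric solutions was recently identified in \cite{Cyl}. Without symmetry, we know of no nonexistence result that reaches $\pjl(Q)$.

Our purpose is to settle the critical case for a class of operators that includes all Carnot groups. Fix integers $1=\sigma_1\le\dots\le\sigma_N$, and let
\[
\delta_r(x):=(r^{\sigma_1}x_1,\dots,r^{\sigma_N}x_N),\qquad Q:=\sigma_1+\dots+\sigma_N .
\]
The fields $X_i$ are smooth, and we make the following assumptions.
\begin{itemize}
\item[(H1)] $X_i(v\circ\delta_r)=r\,(X_iv)\circ\delta_r$ for all smooth $v$ and all $r>0$.
\item[(H2)] The $X_i$ and their iterated commutators span $\R^N$ at every point.
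\item[(H3)] $Q>N$.
\end{itemize}
If (H1) and (H2) hold and (H3) fails, then $L$ is the Laplacian in suitable linear coordinates. The three assumptions hold for the sub-Laplacians of non-abelian Carnot groups. They also hold for the Grushin operators $\Delta_x+|x|^{2k}\Delta_y$, where $k\ge1$ is an integer.

Our first result concerns the Gelfand equation.

\begin{theorem}\label{th1}
Assume (H1)--(H3) and $Q\le10$. Then \eqref{gelfand} has no solution that is stable outside a compact set.
\end{theorem}

Thus, among the operators with (H1), (H2) and $Q\le10$, only the Laplacian of $\R^{10}$ has a stable solution. For the Heisenberg groups the classification is now complete.

\begin{corollary}\label{cor1}
On $\Hn^n$, equation \eqref{gelfand} has a stable solution if and only if $n\ge5$. For $n\le4$ every solution has infinite Morse index.
\end{corollary}

The same phenomenon occurs for the power nonlinearity in every dimension $Q\ge11$.

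\begin{theorem}\label{th2}
Assume (H1)--(H3) and $p\le\pjl(Q)$. Then $u\equiv0$ is the only stable solution of \eqref{lane}.
\end{theorem}

Finally we give two applications on Carnot groups. Here and below, $d$ is the Carnot--Carath\'eodory distance.

\begin{theorem}\label{th3}
Let $L$ be a sub-Laplacian on a non-abelian Carnot group $\G$.
\begin{itemize}
\item[(i)] If $Q\le10$, there is a constant $C$ such that every stable solution of $-Lu=e^u$ in an open set $\Omega\subsetneq\G$ satisfies
\[
e^{u(x)}\le C\,d(x,\G\setminus\Omega)^{-2}\quad\text{for all }x\in\Omega .
\]
\item[(ii)] If $Q\ge11$, there is $p_*>\pjl(Q)$ such that, for $1<p<p_*$, the only stable solution of \eqref{lane} is $u\equiv0$.
\end{itemize}
\end{theorem}

\section{Comments and strategy of the proof}

Examples with $Q=10$ include $\Hn^4$, $\Hn^1\times\R^6$, the seven-dimensional quaternionic Heisenberg group, the free group of step three on two generators, and the operator $\partial_x^2+x^{16}\partial_y^2$ in the plane.

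Estimate (i) of Theorem \ref{th3} gives the interior regularity of extremal solutions. Suppose that $u_\lambda\ge0$ are stable solutions of $-Lu=\lambda e^u$ in $\Omega$ which increase as $\lambda\uparrow\lambda^*<\infty$. Applying the estimate to $u_\lambda+\log\lambda$, we see that the limit is locally bounded, and hence smooth. The estimate is false on $\R^{10}$, and on $\Hn^n$ for $n\ge5$, as the dilates of an entire stable solution show.

Two questions are not answered here. The exponent $p_*$ comes from a compactness argument, and we do not find its best value. We also do not decide the solvability of \eqref{gelfand} among stable functions for general operators with $Q\ge11$.

The proof runs as follows for \eqref{gelfand}. Crandall and Rabinowitz \cite{CR} and Farina \cite{F1} test stability with $e^{au}$ for $a<2$. At the forbidden value $a=2$ the leading terms cancel, and no bound on $u$ results. But when $Q=10$, what is left says that $e^{2u}$ has \emph{finite energy} for the non-negative form $\E_u$. By Bessel's inequality, $e^{2u}$ then solves the linearised equation asymptotically at large scales. For $\rho=4e^{-u/2}$, this linearised equation is exactly the eikonal equation $|\nabla\rho|=1$.

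Consequently, in any non-trivial blow-down, $\rho$ is the distance to a discrete set and $\rho^{2-Q}$ is $L$-harmonic. By hypoellipticity this distance is smooth away from the set, which cannot happen near a point where $L$ is not elliptic. Blow-down arguments for stable solutions usually rest on a monotonicity formula, as in \cite{DDWW}. We do not need one.

Section \ref{s-pre} contains the geometric obstruction, and Section \ref{s-est} the integral estimates. Theorems \ref{th1} and \ref{th2} and Corollary \ref{cor1} are proved in Section \ref{s-liou}. Theorem \ref{th3} is proved in Section \ref{s-car}.

\section{Preliminaries}\label{s-pre}

From now on (H1)--(H3) are in force; in particular $Q\ge3$. By (H1), the coefficient of $\partial_j$ in $X_i$ is a polynomial that does not depend on $x_j$. So the $X_i$ are divergence free, and $\int\nabla v\cdot\nabla\zeta=-\int vL\zeta$ for test functions $\zeta$.

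The distance $d(x,y)$ is the infimum of the times needed to go from $x$ to $y$ along a curve with $\dot\gamma=\sum h_iX_i(\gamma)$ and $|h|\le1$. It is finite and induces the usual topology. Since $d(\delta_rx,\delta_ry)=r\,d(x,y)$, closed balls are compact. We write $B_R=B(0,R)$. We shall use the following classical facts.

\begin{itemize}
\item[(F1)] If $Lv=0$ in an open set, then $v$ is smooth there. If $v_j$ and $\nabla v_j$ are bounded in $L^2_\loc$, then $(v_j)$ is relatively compact in $L^2_\loc$ \cite{Hor}.
\item[(F2)] If $v$ and $Lv$ are locally bounded, then $X_iX_jv\in L^q_\loc$ for all $q<\infty$, and $v$, $\nabla v$ are locally H\"older continuous, with the corresponding estimates. By iteration, solutions of \eqref{gelfand} are smooth, and solutions of \eqref{lane} are smooth in $\{u\ne0\}$ \cite{RS}.
\item[(F3)] If $v$ is bounded and $|\nabla v|\le1$ a.e., then $v$ has a representative that is $1$-Lipschitz for $d$ \cite{FSS,GN}.
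\item[(F4)] For $x$ in a compact set and $r$ small, $|B(x,r)|\ge cr^Q$.
\item[(F5)] There is a smooth function $\Gamma>0$ on $\R^N\setminus\{0\}$ such that $\Gamma\circ\delta_r=r^{2-Q}\Gamma$ and $-L\Gamma$ is the Dirac mass at $0$ \cite{BB,BBB,Fol}.
\end{itemize}

To see (F4), recall from \cite{NSW} that $|B(x,r)|\ge c|\lambda(x)|r^{\ell}$ whenever $\lambda$ is the determinant of $N$ commutators of total length $\ell$. By (H1), $\lambda$ is a $\delta_r$-homogeneous polynomial of degree $Q-\ell$. By (H2) we may choose $\lambda(0)\ne0$, and then $\ell=Q$ and $\lambda$ is constant.

The first lemma is a known fact of sub-Riemannian geometry; see \cite[Chapter 11]{ABB}. We include its short proof at the end of the section.

\begin{lemma}\label{lem-dist}
Suppose that $\rho=d(\cdot,x_0)$ is smooth and satisfies $|\nabla\rho|=1$ in a punctured neighbourhood of $x_0$. Then $X_1(x_0),\dots,X_m(x_0)$ span $\R^N$.
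\end{lemma}

Taking this for granted, we obtain the obstruction on which everything rests.

\begin{lemma}\label{lem-obs}
There is no continuous function $\rho:\R^N\to[0,\infty)$ with $\rho^{1-Q}\in L^1_\loc(\R^N)$ which is smooth in $\{\rho>0\}$ and satisfies there
\begin{equation}\label{overdet}
|\nabla\rho|=1,\qquad L\rho^{2-Q}=0 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\rho$ exists, and let $S=\{\rho=0\}$. This is a closed set of measure zero.

Take $x\notin S$ and follow the field $-\sum(X_i\rho)X_i$ from $x$. The curve has speed at most one, and $\rho$ decreases along it at unit rate. Since closed balls are compact, it reaches $S$ at time $\rho(x)$. Thus $S\neq\emptyset$ and $d(x,S)\le\rho(x)$. Integrating $|\nabla\rho|=1$ along any admissible curve from $x$, up to its first point in $S$, gives the opposite inequality. Hence
\begin{equation}\label{isdist}
\rho=d(\cdot,S).
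\end{equation}

Let $A$ be compact, and let $0\le\chi\in C_c^\infty(\R^N)$ equal $1$ on $A$. Choose a smooth non-decreasing $h$ with $0\le h\le1$, $h=0$ on $[0,\eps/2]$ and $h'\ge1/(3\eps)$ on $[\eps,2\eps]$. Testing the second equation of \eqref{overdet} with $\chi h(\rho)$ and using the first, we get
\[
\int\chi\,h'(\rho)\rho^{1-Q}\le\int|\nabla\chi|\,\rho^{1-Q}<\infty .
\]
So $|A\cap\{\eps\le\rho\le2\eps\}|\le C\eps^Q$, with $C$ independent of $\eps$. Summing over dyadic values of $\eps$ gives
\begin{equation}\label{tube}
|A\cap\{\rho<\eps\}|\le C\eps^Q .
\end{equation}

By \eqref{isdist}, the set $\{\rho<\eps\}$ contains $B(x_0,\eps)$ for every $x_0\in S$. Comparing \eqref{tube} with (F4) as $\eps\to0$, we see that $S$ has finitely many points in each compact set. Fix $x_0\in S$. Then $\rho=d(\cdot,x_0)$ near $x_0$, and Lemma \ref{lem-dist} shows that the $X_i(x_0)$ span $\R^N$. So $B(x_0,\eps)$ contains a Euclidean ball of radius $c\eps$. Now \eqref{tube} gives $\eps^N\le C\eps^Q$ for small $\eps$, contrary to (H3).
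\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-dist}]
Let $H(x,\xi)=\frac12\sum_i\langle\xi,X_i(x)\rangle^2$. Its Hamiltonian flow $\Phi_t$ is complete. Indeed, $H$ is conserved, so the base point has bounded speed and stays in a compact set for finite times, while $\xi$ solves a linear equation with bounded coefficients.

For small $r>0$, the set $\Sigma=\{\rho=r\}$ is a non-empty compact smooth hypersurface. Let $D\rho$ denote the Euclidean differential. Differentiating $H(x,D\rho(x))=\frac12$ shows that $(\gamma,D\rho(\gamma))$ is a trajectory of $\Phi_t$ whenever $\gamma$ is an integral curve of $\sum(X_i\rho)X_i$. Followed backwards from $\Sigma$, these curves reach $x_0$ at time $-r$. Therefore $x\mapsto\Phi_{-r}(x,D\rho(x))$ is a continuous injection of $\Sigma$ into
\[
\mathcal C=\{(x_0,\xi):H(x_0,\xi)=\tfrac12\}\simeq S^{k-1}\times\R^{N-k},
\]
where $k$ is the dimension of the span of the $X_i(x_0)$. Both $\Sigma$ and $\mathcal C$ are manifolds of dimension $N-1$. By invariance of domain the image is open. It is also compact, so $\mathcal C$ has a compact component. This forces $k=N$.
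\end{proof}

\section{Local uniform estimates}\label{s-est}

We treat the two equations together. Set
\[
\kappa=0,\quad W=e^u\quad\text{for \eqref{gelfand}},\qquad\qquad
\kappa=\frac1{p-1},\quad W=(p-1)|u|^{p-1}\quad\text{for \eqref{lane}}.
\]
In both cases $f'(u)=(1+\kappa)W$, the function $W$ is smooth in $\{W>0\}$, and
\begin{equation}\label{logW}
L\log W+\kappa|\nabla\log W|^2+W=0\quad\text{in }\{W>0\}.
\end{equation}
Introduce the constants
\[
\tau:=1+\sqrt{1+\kappa},\qquad b:=\tau(\tau-1),\qquad Q_\kappa:=4b+2 .
\]
They satisfy
\begin{equation}\label{alg}
1+\kappa=(\tau-1)^2,\qquad b-\kappa=\tau,\qquad 2b-\kappa=\tau^2,\qquad 1+2\kappa+2\tau^2=Q_\kappa-1 .
\end{equation}
We have $Q_0=10$. For \eqref{lane}, the condition $p\le\pjl(Q)$ is the same as $Q\le Q_\kappa$.

Both equations are invariant under a scaling $u\mapsto u_R$, given by $u_R=u\circ\delta_R+2\log R$ and $u_R=R^{2\kappa}u\circ\delta_R$ respectively. It replaces $W$ by
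\[
W_R:=R^2\,W\circ\delta_R .
\]
Fix $\psi\in C_c^\infty(B_2)$ with $0\le\psi\le1$ and $\psi=1$ on $B_1$, and let $\psi_R=\psi\circ\delta_{1/R}$. Then $|\nabla\psi_R|^2+|L\psi_R|\le CR^{-2}$. By mollification, the stability inequality extends to continuous compactly supported $\zeta$ for which $\nabla\zeta$ is continuous.

The next two lemmas are the computation of \cite{CR,F1,F2}. We write it as an identity because we need the endpoint $a=b$.

\begin{lemma}\label{lem-id}
Let $u$ be a solution, $\kappa<a\le b$ and $\eta\in C_c^\infty(\R^N)$. Then
\begin{equation}\label{grad}
\int\eta^2|\nabla W^a|^2=\frac{a^2}{2a-\kappa}\int W^{2a+1}\eta^2+\frac{a}{2(2a-\kappa)}\int W^{2a}L(\eta^2)
\end{equation}
and
\begin{equation}\label{main}
\E_u(W^a\eta)+\mu(a)\int W^{2a+1}\eta^2=\int W^{2a}\Big(|\nabla\eta|^2-\frac{a-\kappa}{2(2a-\kappa)}L(\eta^2)\Big),
\end{equation}
where $\mu(a)=1+\kappa-a^2/(2a-\kappa)$. Moreover $\mu(a)>0$ for $\kappa<a<b$, and $\mu(b)=0$.
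\end{lemma}

\begin{proof}
Since $a>\kappa$, $W^a$ is a $C^1$ function of $u$ and $W^{2a}$ is a $C^2$ function of $u$. By (F2) and the chain rule,
\[
LW^{2a}=\frac{2(2a-\kappa)}{a}|\nabla W^a|^2-2aW^{2a+1}
\]
in the sense of distributions. This gives \eqref{grad}. Inserting \eqref{grad} in
\[
\int|\nabla(W^a\eta)|^2=\int\eta^2|\nabla W^a|^2+\int W^{2a}\big(|\nabla\eta|^2-\tfrac12L(\eta^2)\big)
\]
gives \eqref{main}. Finally, the roots of $a^2=(1+\kappa)(2a-\kappa)$ are $1+\kappa\pm\sqrt{1+\kappa}$. The larger is $b$, and the smaller is at most $\kappa$.
\end{proof}

In the rest of this section $u$ is stable outside a compact set $K$. Fix $R_0\ge1$ and a smooth function $\theta$, with $0\le\theta\le1$, that vanishes near $K$ and equals $1$ outside $B_{R_0}$. If $K=\emptyset$ we take $\theta\equiv1$. Constants may depend on $u$ but not on $R$.

\begin{lemma}\label{lem-far}
For $2\kappa+1<s<Q_\kappa/2$ and $R\ge1$,
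\begin{equation}\label{Ls}
\int_{B_R}W^s\le C\,(1+R^{Q-2s}),
\end{equation}
and the term $1$ can be omitted if $K=\emptyset$. If $Q=Q_\kappa$, then, uniformly in $R\ge1$:
\begin{itemize}
\item[(i)] $W_R$ is bounded in $L^s_\loc(\R^N)$ for every $s<Q/2$;
\item[(ii)] $\nabla W_R^a$ is bounded in $L^2_\loc(\R^N)$ for every $a\in(\kappa,b)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $s=2a+1$, so that $\kappa<a<b$. Let $\xi=\theta\psi_R$, and take $\eta=\xi^k$ in \eqref{main}, with an integer $k\ge s$. Stability gives
\[
\int W^s\xi^{2k}\le C\int W^{s-1}\xi^{2k-2}\big(|\nabla\xi|^2+|L\xi|\big).
\]
As $2k-2\ge2k(s-1)/s$, H\"older's inequality yields
\[
\int W^s\xi^{2k}\le C\int\big(|\nabla\xi|^2+|L\xi|\big)^s\le C(1+R^{Q-2s}).
\]
Since $W$ is bounded on $B_{R_0}$, \eqref{Ls} follows. The term $1$ comes only from $\theta$.

If $Q=Q_\kappa$, then $Q-2s>0$ and the right-hand side of \eqref{Ls} is at most $CR^{Q-2s}$. By scaling, and by H\"older's inequality for smaller $s$, this is (i). Then (ii) follows from \eqref{grad} applied to $u_R$.
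\end{proof}

We now use the endpoint $a=b$. Define
\[
\rho:=2\tau\,W^{-1/2}\in(0,\infty],\qquad \rho_R:=2\tau\,W_R^{-1/2}.
\]
In $\{W>0\}$ we have $\tau^2|\nabla\log W|^2=W|\nabla\rho|^2$. From \eqref{logW} and \eqref{alg} we obtain, in this set,
\begin{equation}\label{rho}
L\rho=\frac{Q_\kappa-1}{\rho}+\frac{1+2\kappa}{\rho}\big(|\nabla\rho|^2-1\big).
\end{equation}
We also obtain $LW^b=bW^b\big(\tau|\nabla\log W|^2-W\big)$. Since $b-1-\kappa=\tau-1$, it follows that
\begin{equation}\label{eik}
\E_u(W^b,\zeta)=(\tau-1)\int\zeta\,W^{b+1}\big(1-|\nabla\rho|^2\big)\qquad\text{for }\zeta\in C_c^\infty(\{W>0\}).
\end{equation}

\begin{lemma}\label{lem-eik}
Let $Q=Q_\kappa$. For all $\chi\in C_c^\infty(\R^N\setminus\{0\})$ and $g\in C_c^\infty((0,\infty))$,
\[
\lim_{R\to\infty}\int\chi\,g(\rho_R)\big(1-|\nabla\rho_R|^2\big)=0 .
\]
\end{lemma}

\begin{proof}
We first show that $W^b$ has finite energy. Take $a=b$ and $\eta=\theta\psi_R$ in \eqref{main}. Since $\mu(b)=0$ and $2b=Q/2-1$, Lemma \ref{lem-far}(i) gives
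\begin{equation}\label{finite}
\E_u(W^b\theta\psi_R)\le C+CR^{-2}\int_{B_{2R}}W^{2b}=C+C\int_{B_2}W_R^{2b}\le C_0 .
\end{equation}

Let $\zeta_1,\zeta_2,\dots$ be test functions with disjoint supports outside $\overline{B_{R_0}}$ and with $\int|\nabla\zeta_j|^2\le M$. They are orthogonal for $\E_u$, and $0\le\E_u(\zeta_j)\le M$. Put $c_j=\E_u(W^b,\zeta_j)$. The form $\E_u$ is non-negative on functions supported outside $K$, so it satisfies the Cauchy--Schwarz inequality there. For fixed $J$ and large $R$,
\[
\sum_{j\le J}c_j^2=\E_u\Big(W^b\theta\psi_R,\sum_{j\le J}c_j\zeta_j\Big)\le\Big(C_0M\sum_{j\le J}c_j^2\Big)^{1/2}.
\]
Hence $\sum c_j^2\le C_0M$, and $c_j\to0$.

Suppose now that the integral in the statement stays away from $0$ along a sequence $R_j\to\infty$. Passing to a subsequence, we may assume that the sets $\delta_{R_j}(\operatorname{supp}\chi)$ are disjoint and lie outside $\overline{B_{R_0}}$. Set
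\[
\tilde\zeta_j=\chi\,g(\rho_{R_j})\,W_{R_j}^{-b-1},\qquad \zeta_j=R_j^{1-Q/2}\,\tilde\zeta_j\circ\delta_{1/R_j}.
\]
The function $\tilde\zeta_j$ is smooth and is supported in $\{W_{R_j}>0\}$. It is the product of $\chi$ and a fixed bounded Lipschitz function of $W_{R_j}^a$, where $a\in(\kappa,b)$. By Lemma \ref{lem-far}(ii), $\int|\nabla\zeta_j|^2=\int|\nabla\tilde\zeta_j|^2$ is bounded. Because $2b=Q/2-1$, a change of variables and \eqref{eik} give
\[
c_j=\E_{u_{R_j}}\big(W_{R_j}^b,\tilde\zeta_j\big)=(\tau-1)\int\chi\,g(\rho_{R_j})\big(1-|\nabla\rho_{R_j}|^2\big).
\]
This contradicts $c_j\to0$.
\end{proof}

\section{Liouville type theorems}\label{s-liou}

Both theorems follow from the next statement, which says that every blow-down is trivial.

\begin{proposition}\label{prop}
Let $Q=Q_\kappa$, and let $u$ be a solution that is stable outside a compact set. Then $W_R\to0$ in $L^s_\loc(\R^N)$ as $R\to\infty$, for every $1\le s<Q/2$.
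\end{proposition}

\begin{proof}
We argue in three steps.

\step{1} \emph{Compactness.} Let $R_j\to\infty$. By Lemma \ref{lem-far} and (F1), along a subsequence $W_{R_j}\to W_\infty$ a.e. By Lemma \ref{lem-far}(i), the convergence also holds in $L^s_\loc$ for all $s<Q/2$. We must show that $W_\infty=0$ a.e., so suppose that this is false.

Write $\rho_j=\rho_{R_j}$ and $\varrho=2\tau W_\infty^{-1/2}$. Then $\rho_j\to\varrho$ a.e., and $\varrho$ is finite on a set of positive measure. Also $\varrho^{1-Q}\in L^1_\loc$, because $(Q-1)/2<Q/2$.

Call $F:[0,\infty]\to\R$ \emph{admissible} if it is continuous, smooth on $(0,\infty)$, and $F'\in C_c^\infty((0,\infty))$. For such $F$, the function $F(\rho_j)$ is smooth and is a fixed bounded Lipschitz function of $W_{R_j}^a$. So $F(\rho_j)\to F(\varrho)$ boundedly a.e., and $\nabla F(\rho_j)\to\nabla F(\varrho)$ weakly in $L^2_\loc(\R^N)$.

\step{2} \emph{The limit is Lipschitz.} Let $0\le\chi\in C_c^\infty(\R^N\setminus\{0\})$. By lower semicontinuity and Lemma \ref{lem-eik} with $g=(F')^2$,
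\[
\int\chi|\nabla F(\varrho)|^2\le\liminf_j\int\chi F'(\rho_j)^2|\nabla\rho_j|^2=\int\chi F'(\varrho)^2 .
\]
Hence
\begin{equation}\label{lip}
|\nabla F(\varrho)|\le\sup|F'|\quad\text{a.e. in }\R^N .
\end{equation}
Choose admissible $F_k$ with $F_k(0)=0$, $F_k'\ge0$ and $F_k'\uparrow1$ on $(0,\infty)$. By (F3), the $F_k(\varrho)$ form an increasing sequence of $1$-Lipschitz functions. Their limit equals $\varrho$ a.e., so it is finite somewhere, and therefore everywhere. We may thus assume that $\varrho:\R^N\to[0,\infty)$ is $1$-Lipschitz.

\step{3} \emph{The limit equations.} By \eqref{rho}, for admissible $F$,
\[
LF(\rho_j)=F''(\rho_j)+(Q-1)\frac{F'(\rho_j)}{\rho_j}+g(\rho_j)\big(|\nabla\rho_j|^2-1\big),
\]
where $g(t)=F''(t)+(1+2\kappa)F'(t)/t$. Lemma \ref{lem-eik} removes the last term in the limit. So
\begin{equation}\label{limit}
LF(\varrho)=F''(\varrho)+(Q-1)\frac{F'(\varrho)}{\varrho}
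\end{equation}
in the sense of distributions in $\R^N\setminus\{0\}$. The identity extends across the origin: multiply a test function by $1-\psi_\eps$, and use \eqref{lip} and $\int|\nabla\psi_\eps|=C\eps^{Q-1}$.

Near a point of $\{\varrho>0\}$, the continuous function $\varrho$ takes its values in a compact interval of $(0,\infty)$, and on this interval $F$ may be any smooth function. The choice $F(t)=t^{2-Q}$ gives $L\varrho^{2-Q}=0$. By (F1), $\varrho$ is smooth in $\{\varrho>0\}$. The choices $F(t)=t$ and $F(t)=t^2$ give
\[
\varrho L\varrho=Q-1,\qquad \varrho L\varrho+|\nabla\varrho|^2=Q .
\]
Hence $|\nabla\varrho|=1$ in $\{\varrho>0\}$. This contradicts Lemma \ref{lem-obs}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Suppose that $u$ is a solution of \eqref{gelfand} that is stable outside a compact set.

\step{1} We claim that
\begin{equation}\label{small}
W_R\to0\quad\text{in }L^1_\loc(\R^N)\text{ as }R\to\infty .
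\end{equation}
For $Q=10$ this is Proposition \ref{prop}. For $3\le Q<10$, \eqref{Ls} with $s=Q/2$ gives $W\in L^{Q/2}(\R^N)$. The map $v\mapsto R^2v\circ\delta_R$ is an isometry of $L^{Q/2}$, and it multiplies the $L^1$ norm by $R^{2-Q}$. So \eqref{small} follows by approximating $W$ in $L^{Q/2}$ by bounded functions with compact support.

\step{2} We adapt the averaging argument of \cite{DF}. Let $T$ be smooth and concave, with $T(t)=t$ for $t\le1$ and $T$ constant for $t\ge2$. With $\Gamma$ from (F5), put
\[
\Gamma_1=T(\Gamma),\qquad \omega=-L\Gamma_1=-T''(\Gamma)|\nabla\Gamma|^2 .
\]
Then $0\le\omega\in C_c^\infty(\R^N)$. Since $\Gamma_1=\Gamma$ outside a compact set, $\int\omega=1$. Let
\[
\Gamma_R=R^{2-Q}\,\Gamma_1\circ\delta_{1/R},\qquad \omega_R=-L\Gamma_R=R^{-Q}\omega\circ\delta_{1/R},\qquad M(R)=\int u\,\omega_R .
\]
The function $\Gamma_R-\Gamma_{2R}$ is smooth and has compact support. Testing the equation with it and using \eqref{small}, we find
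\[
M(R)-M(2R)=\int e^u(\Gamma_R-\Gamma_{2R})=\int W_R\,(\Gamma_1-\Gamma_2)\longrightarrow0 .
\]
Thus $M(2^j)=o(j)$. By Jensen's inequality,
\[
\int W_{2^j}\,\omega=4^j\int e^u\omega_{2^j}\ge4^je^{M(2^j)}\longrightarrow\infty ,
\]
which contradicts \eqref{small}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
For $n\le4$ we have $Q=2n+2\le10$, and Theorem \ref{th1} applies.

For $n\ge5$, Theorem \ref{euclid} provides a stable solution $U$ of $-\Delta U=e^U$ in $\R^{2n}$. Write $z=(x,y)$. Then $u(z,t)=U(z)$ solves \eqref{gelfand} on $\Hn^n$. Given $\zeta\in C_c^\infty(\Hn^n)$, let $\bar\zeta(z)=(\int\zeta(z,t)^2dt)^{1/2}$. This is a Lipschitz function with compact support. The terms containing $\partial_t$ integrate to zero, so $\partial_{z_i}\bar\zeta^2=2\int\zeta X_i\zeta\,dt$. It follows that $|D\bar\zeta|^2\le\int|\nabla\zeta|^2dt$ a.e. Therefore
\[
\int_{\Hn^n}e^u\zeta^2=\int_{\R^{2n}}e^U\bar\zeta^2\le\int_{\R^{2n}}|D\bar\zeta|^2\le\int_{\Hn^n}|\nabla\zeta|^2 ,
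\]
and $u$ is stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Here $K=\emptyset$ and $Q\le Q_\kappa$. If $Q<Q_\kappa$, take $s$ close to $Q_\kappa/2$ in Lemma \ref{lem-far}. Then $\int_{B_R}W^s\le CR^{Q-2s}\to0$, so $u\equiv0$.

Let $Q=Q_\kappa$. By \eqref{main} with $a=b$, and by Proposition \ref{prop},
\[
0\le\E_u(W^b\psi_R)\le C\int_{B_2}W_R^{2b}\longrightarrow0 .
\]
For any test function $\zeta$ and large $R$ we have $\E_u(W^b,\zeta)=\E_u(W^b\psi_R,\zeta)$. The Cauchy--Schwarz inequality then gives $\E_u(W^b,\zeta)=0$. By \eqref{eik}, $|\nabla\rho|=1$ in $\{W>0\}$.

If this set contained a point $x$, we could follow $-\sum(X_i\rho)X_i$ from $x$. The function $W$ increases along this curve, so the curve stays in $\{W>0\}$. It also stays in the compact ball $\overline{B(x,\rho(x))}$. But $\rho$ tends to $0$ along it in time $\rho(x)$, so $W$ is unbounded on that ball. This is impossible, since $W$ is continuous. Hence $u\equiv0$.
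\end{proof}

\section{Universal bounds on Carnot groups}\label{s-car}

We prove the two parts of Theorem \ref{th3} together, by the rescaling method of \cite{PQS}. The operator $L$ and the distance $d$ are now invariant under left translations.

\begin{proof}[Proof of Theorem \ref{th3}]
If (i) fails, there are stable solutions $u_k$ of $-Lu=e^u$, defined near closed balls $\overline{B(x_k,r_k)}$, whose associated functions $W_k$ satisfy
\begin{equation}\label{blow}
r_k^2\,W_k(x_k)\to\infty .
\end{equation}
If (ii) fails, Theorem \ref{th2} gives exponents $p_k\downarrow\pjl(Q)$ and non-zero stable solutions $u_k$ of \eqref{lane} with $p=p_k$. Then \eqref{blow} again holds for suitable $x_k$ and $r_k$.

\step{1} \emph{Normalisation.} Let $y_k$ maximise $(r_k-d(x,x_k))^2W_k(x)$ over the closed ball, and let $\ell_k=r_k-d(y_k,x_k)$. Then $\ell_k^2W_k(y_k)\to\infty$, and $W_k\le4W_k(y_k)$ in $B(y_k,\ell_k/2)$. After a left translation and a scaling, we may assume that $u_k$ is a stable solution in $B_{R_k}$, that $R_k\to\infty$, and that
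\[
W_k(0)=1,\qquad W_k\le4\quad\text{in }B_{R_k}.
\]

\step{2} \emph{Local bounds.} In case (ii), $u_k$ and $Lu_k$ are uniformly bounded.

In case (i), the function $v_k=\log4-u_k$ satisfies $v_k\ge0$, $0\le Lv_k\le4$ and $v_k(0)=\log4$. Fix $R$, and let
\[
P_k(x)=\int_{B_{2R}}\Gamma(y^{-1}x)\,Lv_k(y)\,dy .
\]
Then $0\le P_k\le C_R$ in $B_{2R}$, and $v_k+P_k$ is non-negative and $L$-harmonic there. Bony's Harnack inequality \cite{Bony} states that, for such a function, the supremum over $B_R$ is at most a constant times the value at $0$. Hence $v_k$ is bounded on $B_R$, uniformly in $k$.

\step{3} \emph{Conclusion.} By (F2) and the Arzel\`a--Ascoli theorem, a subsequence of $(u_k)$ converges locally uniformly on $\G$. The equation and the stability inequality pass to the limit, and the limit satisfies $W(0)=1$. In case (i) it is a stable solution of \eqref{gelfand}, which contradicts Theorem \ref{th1}. In case (ii) it is a non-zero stable solution of \eqref{lane} with $p=\pjl(Q)$, which contradicts Theorem \ref{th2}.
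\end{proof}

\begin{thebibliography}{99}

\bibitem{ABB} A. Agrachev, D. Barilari and U. Boscain, \emph{A Comprehensive Introduction to Sub-Riemannian Geometry}, Cambridge University Press, 2020.

\bibitem{BB} S. Biagi and A. Bonfiglioli, The existence of a global fundamental solution for homogeneous H\"ormander operators via a global lifting method, \emph{Proc. London Math. Soc.} 114 (2017).

\bibitem{BBB} S. Biagi, A. Bonfiglioli and M. Bramanti, Global estimates for the fundamental solution of homogeneous H\"ormander operators, \emph{Ann. Mat. Pura Appl.} 201 (2022).

\bibitem{Bony} J.-M. Bony, Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es, \emph{Ann. Inst. Fourier} 19 (1969).

\bibitem{CFRS} X. Cabr\'e, A. Figalli, X. Ros-Oton and J. Serra, Stable solutions to semilinear elliptic equations are smooth up to dimension 9, \emph{Acta Math.} 224 (2020).

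\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, Some continuation and variational methods for positive solutions of nonlinear elliptic eigenvalue problems, \emph{Arch. Rational Mech. Anal.} 58 (1975).

\bibitem{Cyl} \emph{The critical exponent for stable cylindrical solutions of the Lane--Emden equation on the Heisenberg group}, preprint, arXiv:2612.50956.

\bibitem{DF} E. N. Dancer and A. Farina, On the classification of solutions of $-\Delta u=e^u$ on $\R^N$: stability outside a compact set and applications, \emph{Proc. Amer. Math. Soc.} 137 (2009).

\bibitem{DDWW} J. D\'avila, L. Dupaigne, K. Wang and J. Wei, A monotonicity formula and a Liouville-type theorem for a fourth order supercritical problem, \emph{Adv. Math.} 258 (2014).

\bibitem{DN} A. T. Duong and N. T. Nguyen, Liouville type theorems for elliptic equations involving Grushin operator and advection, \emph{Electron. J. Differential Equations} (2017).

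\bibitem{Dup} L. Dupaigne, \emph{Stable Solutions of Elliptic Partial Differential Equations}, Chapman \& Hall/CRC, 2011.

\bibitem{F1} A. Farina, Stable solutions of $-\Delta u=e^u$ on $\R^N$, \emph{C. R. Math. Acad. Sci. Paris} 345 (2007).

\bibitem{F2} A. Farina, On the classification of solutions of the Lane--Emden equation on unbounded domains of $\R^N$, \emph{J. Math. Pures Appl.} 87 (2007).

\bibitem{Fol} G. B. Folland, Subelliptic estimates and function spaces on nilpotent Lie groups, \emph{Ark. Mat.} 13 (1975).

\bibitem{FSS} B. Franchi, R. Serapioni and F. Serra Cassano, Approximation and imbedding theorems for weighted Sobolev spaces associated with Lipschitz continuous vector fields, \emph{Boll. Un. Mat. Ital. B} 11 (1997).

\bibitem{GN} N. Garofalo and D.-M. Nhieu, Lipschitz continuity, global smooth approximations and extension theorems for Sobolev functions in Carnot--Carath\'eodory spaces, \emph{J. Anal. Math.} 74 (1998).

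\bibitem{Gu1} W. Guan, Nonexistence of stable solutions to Lane--Emden equations on graphs with polynomial volume growth, preprint, arXiv:2610.15275.

\bibitem{Gu2} W. Guan, Nonexistence of stable solutions to the Liouville equation on graphs with polynomial volume growth, preprint, arXiv:2610.41137.

\bibitem{Hor} L. H\"ormander, Hypoelliptic second order differential equations, \emph{Acta Math.} 119 (1967).

\bibitem{JL} D. D. Joseph and T. S. Lundgren, Quasilinear Dirichlet problems driven by positive sources, \emph{Arch. Rational Mech. Anal.} 49 (1973).

\bibitem{NSW} A. Nagel, E. M. Stein and S. Wainger, Balls and metrics defined by vector fields I: Basic properties, \emph{Acta Math.} 155 (1985).

\bibitem{PQS} P. Pol\'a\v{c}ik, P. Quittner and Ph. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I, \emph{Duke Math. J.} 139 (2007).

\bibitem{Rah} B. Rahal, Liouville-type theorems with finite Morse index for semilinear $\Delta_\lambda$-Laplace operators, \emph{NoDEA Nonlinear Differential Equations Appl.} 25 (2018).

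\bibitem{RS} L. P. Rothschild and E. M. Stein, Hypoelliptic differential operators and nilpotent groups, \emph{Acta Math.} 137 (1976).

\end{thebibliography}

\end{document}
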